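# Indeterminacy and Intractability of Equilibrium in Pay-as-Bid Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian equilibrium in the multi-unit pay-as-bid auction when private values are multi-dimensional. We show that an auction with two symmetric bidders, independent values and continuous bids can simulate any polymatrix game with two actions per player. Equilibrium therefore need not be unique, even under a smooth and strictly positive density. There can be arbitrarily many symmetric, pure, monotone equilibria, with revenues that differ by an arbitrarily large factor. Computing an approximate equilibrium is PPAD-complete, and the highest and lowest equilibrium revenues are NP-hard to approximate within any constant factor.

## 1 Introduction

Pay-as-bid auctions are widely used to sell government debt and to procure electricity. A designer who compares this format with another must predict how bidders will behave, and the standard prediction is Bayesian Nash equilibrium. That prediction is useful when equilibrium is unique and can be computed. With one unit and symmetric independent private values, both conditions hold (Maskin and Riley, 2003; Filos-Ratsikas et al., 2026). With many units, equilibria exist (Reny, 1999; Jackson and Swinkels, 2005). Uniqueness is known in special cases, such as a model with one-dimensional private information (Lebrun and Tremblay, 2003) and a model with symmetrically informed bidders (Pycia and Woodward, 2021).

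Kasberger and Woodward (2023) take the difficulty of multi-dimensional information as a reason to replace equilibrium with minimax loss. They show that the minimax-loss bid is unique and easy to compute under pay-as-bid pricing, and they suggest that a seller who wants predictable revenue may favor this format. This agrees with a familiar view in which multiplicity is a defect of uniform pricing (Back and Zender, 1993). Two questions remain. Is pay-as-bid equilibrium unique when values are multi-dimensional? And is it really intractable, or merely unsolved?

We answer both questions in the textbook model. There are two risk-neutral bidders, with decreasing marginal values drawn independently from the same distribution. Supply is known, bids are continuous, and ties are broken by a coin. Our main result, Theorem 1, shows that this auction can simulate any polymatrix game with two actions per player. It has three consequences.

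1. **Equilibrium need not be unique.** Under a smooth, strictly positive density there can be arbitrarily many symmetric equilibria in pure monotone strategies. The ratio of their revenues can be arbitrarily large, and the multiplicity survives small changes in the density.
2. **Equilibrium is hard to compute.** Finding an approximate equilibrium, to inverse-polynomial precision, is PPAD-complete.
3. **The range of revenue is hard to compute.** Approximating the highest or the lowest equilibrium revenue within any constant factor is NP-hard.

The construction uses markets in which demand only slightly exceeds supply. A bidder then wins most of her units at any positive price. Because bids must decrease in quantity, competing for the last few units raises her payment on all the others, so the auction resembles an all-pay contest. The number of units at stake depends on the rival's demand. A bidder's marginal values can therefore encode a separate stake against each type of rival, although values are private and independent. We use this freedom to make the types play a given game against each other.

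Several ingredients have precedents. Engelbrecht-Wiggans and Kahn (1998, 2002) study flat bids in pay-as-bid auctions and markets in which almost every bid wins. Captive demand produces all-pay incentives in Varian (1980), and with complete information and three or more firms his model has many mixed equilibria (Baye, Kovenock and de Vries, 1992). Our contest is an all-pay auction with interdependent values. For such auctions Siegel (2014) proves uniqueness under a monotonicity condition. Rentschler and Turocy (2016) characterize symmetric equilibria without that condition, and observe that searching for them can be complex.

On the computational side, the PPAD-hardness results for first-price auctions of Filos-Ratsikas et al. (2023), Chen and Peng (2023), and Chen et al. (2026) use discrete bids and many bidders. They also use, respectively, subjective priors, a specially designed tie-breaking rule, and correlated values. Cai and Papadimitriou (2014) prove hardness for simultaneous auctions of heterogeneous items. Our auctions have none of these features. Letting two agents stand in for the players of a large game is a standard device (Daskalakis, Goldberg and Papadimitriou, 2009; Rubinstein, 2018), and NP-hardness of optimizing over equilibria goes back to Gilboa and Zemel (1989).

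Section 2 gives the model, and Section 3 gives an explicit auction with two equilibria. Section 4 states the simulation theorem and describes the construction. Section 5 derives its consequences, and Section 6 concludes. Proofs are in the appendices.

## 2 Model

A seller offers $K$ identical units to two risk-neutral bidders. Each bidder privately observes a vector of marginal values in
$$V=\{v\in\mathbb R^K:\ \bar v\ge v_1\ge\dots\ge v_K\ge0\}.$$
The two vectors are drawn independently from the same prior. Each bidder submits a bid $b\in V$. The $K$ highest of the $2K$ unit bids win, and each winning bid is paid. A fair coin decides which bidder has priority in ties.

Against a rival bid $b'$, a bidder wins her $k$th unit if $b_k>b'_{K+1-k}$ and loses it if $b_k<b'_{K+1-k}$. Let $G_k(p)$ be the probability that a bid of $p$ wins the $k$th unit. Her expected payoff is
$$\Pi(v,b)=\sum_{k=1}^K(v_k-b_k)G_k(b_k).$$

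Replacing $b$ by the coordinatewise minimum $b\wedge v$ never lowers this payoff. As is standard, we consider strategies that satisfy $b\le v$. By the preceding remark, deviations can be left unrestricted.

Strategies may be mixed. A profile is an *$\varepsilon$-equilibrium* if neither bidder can raise her ex ante payoff by more than $\varepsilon$, and an *equilibrium* if this holds with $\varepsilon=0$. Revenue always means expected revenue. Rescaling values rescales bids, payoffs and revenue, so $\bar v$ can be normalized to one.

### 2.1 Binary games

A *binary game* has $n\ge2$ players, each with actions $0$ and $1$. When each player $j$ takes action $1$ with probability $x_j$, the advantage to player $i$ of action $1$ over action $0$ is
$$g_i(x)=a_i+\sum_{j\ne i}a_{ij}x_j,\qquad |a_i|+\sum_{j\ne i}|a_{ij}|\le1 .$$
After rescaling, every polymatrix game with two actions per player has this form.

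Write $z^+=\max\{z,0\}$ and $z^-=\max\{-z,0\}$. The *regret* of playing $y\in[0,1]$ against $x$ is
$$r_i(y,x)=(1-y)\,g_i(x)^++y\,g_i(x)^- .$$
Regret is 1-Lipschitz in each argument. Here and below, $\|\cdot\|$ is the maximum norm. A profile $x$ is a *$\gamma$-equilibrium* if $r_i(x_i,x)\le\gamma$ for all $i$. A pure profile $s$ is a *$\gamma$-strict equilibrium* if $(2s_i-1)g_i(s)\ge\gamma$ for all $i$.

## 3 Illustrative example

Let $K=2L+1$, and suppose that bidders come in classes $\theta=1,\dots,N$. Class $\theta$ has probability $\pi_\theta$ and value vector $v^\theta$, which is positive on exactly the first $L+\theta$ units. We call these the *demanded* units.

Suppose that each bidder bids a single price on all her demanded units. If class $\theta$ is outbid by class $\theta'$, she misses units $L+2-\theta',\dots,L+\theta$. Her *stake* against $\theta'$ is therefore
$$\alpha_{\theta\theta'}=\sum_{k=L+2-\theta'}^{L+\theta}v^\theta_k. \tag{1}$$
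When $L$ is large relative to $N$, she pays for about $L$ units whether or not she is outbid.

Take $L=1000$ and the following four classes.

| Class $\theta$ | $\pi_\theta$ | Units 1–998 | Unit 999 | Unit 1000 | Next $\theta$ units | Stakes $\alpha_{\theta1},\dots,\alpha_{\theta4}$ |
|---|---|---|---|---|---|---|
| 1 | 27/40 | 207 | 66 | 14 | 10 | 10, 24, 90, 297 |
| 2 | 9/40 | 189 | 51 | 18 | 6 | 12, 30, 81, 270 |
| 3 | 3/40 | 126 | 57 | 23 | 10/3 | 10, 33, 90, 216 |
| 4 | 1/40 | 162 | 78 | 21 | 9/4 | 9, 30, 108, 270 |

**Proposition 1 (Two equilibria).** *This auction has two symmetric equilibria in which the classes randomize over consecutive intervals of prices. In the first, the order from lowest to highest is $1,2,3,4$, and revenue is below $13.2$. In the second, the order is $3,4,1,2$, and revenue is above $34.1$.*

To see why, note that class $\theta'$ must be indifferent across its own interval. The price of climbing through that interval is then about $\pi_{\theta'}\alpha_{\theta'\theta'}$. The net gain to class $\theta$ from the same climb is about
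$$\pi_{\theta'}(\alpha_{\theta\theta'}-\alpha_{\theta'\theta'})=0.675\,D_{\theta\theta'},\qquad 
D=\begin{pmatrix}0&-2&0&1\\2&0&-1&0\\0&1&0&-2\\-1&0&2&0\end{pmatrix}. \tag{2}$$
In either order, the entries of row $\theta$ sum to at most $-1$ over every run of classes that starts just above $\theta$. They sum to at least $1$ over every run that starts just below $\theta$. So no class wants to move. Revenue differs because the two common classes bid low in one equilibrium and high in the other.

## 4 Games inside pay-as-bid auctions

Our theorem allows the prior to be perturbed. Let $P$ put probability $\pi_\theta$ on $v^\theta$. A *$\zeta$-perturbation* of $P$ is a mixture $\sum_\theta\pi_\theta P_\theta$, where each $P_\theta$ is a distribution on $V$ with
$$P_\theta\big(\|v-v^\theta\|\le\zeta\big)\ge1-\zeta .$$
This includes $P$ itself, and it includes priors with smooth, strictly positive densities. We still call $\theta$ the bidder's class. She may condition on it, since given her values it is only a private randomization device.

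Let $k^*=L+1-N$. The *level* of bidder $\ell\in\{1,2\}$ is $t^\ell=Lb^\ell_{k^*}$. We read a mixed action for player $i$ from the bids of class $i$:
$$x_i^\ell=\mathbb E\big[\min\{t^\ell,1\}\mid\text{bidder }\ell\text{ has class }i\big].$$

**Theorem 1 (Simulation).** *Let $g$ be a binary game with $n$ players, and let $\gamma\in(0,1)$. In time polynomial in the size of $g$ and in $1/\gamma$, one can compute an auction with $K=2L+1$ units, a prior $P$ with $N=3n-1$ classes, and numbers $\varepsilon,\zeta>0$. The quantities $L,\bar v,1/\varepsilon,1/\zeta$ are polynomially bounded in $n/\gamma$, and the following hold under every $\zeta$-perturbation of $P$.*

*(a) Every $\varepsilon$-equilibrium of the auction satisfies*
$$r_i(x_i^1,x^2)\le\gamma\quad\text{and}\quad r_i(x_i^2,x^1)\le\gamma\qquad\text{for all }i,$$
*and its revenue is within $\gamma$ of $x_1^1+x_1^2$.*

*(b) If the perturbation has a density, then for each $\gamma$-strict equilibrium $s$ of $g$ the auction has an exact symmetric equilibrium with $\|x^1-s\|\le\gamma$.*

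In particular, every symmetric equilibrium of the auction is a $\gamma$-equilibrium of the game, and revenue reports the action of player 1.

### 4.1 Construction

Let $M=\lceil C_0n/\gamma^2\rceil$ and $\omega=1/M$, where $C_0$ is a large absolute constant. Constants in $O(\cdot)$ are absolute, and inequalities are asserted for $C_0$ large enough. In particular $N\le1/\omega$. Set
$$\delta=\omega^{17},\qquad L=M^{70},\qquad \bar v=3M^3,\qquad\varepsilon=\omega^{70}/2,\qquad\zeta=\omega^{150}.$$
We have not tried to optimize the exponents.

**Players and markers.** Classes $1,\dots,n$ are *players*. The others are *markers*, and we write $\langle c\rangle=n+c$ for $c=1,\dots,2n-1$. Define a grid on $[0,1]$ by
$$p_q=q\omega\quad(0\le q\le n-1),\qquad p_q=1-(2n-1-q)\omega\quad(n\le q\le2n-1).$$
Marker $\langle c\rangle$ is meant to fill the levels $[p_{c-1},p_c]$. Player $i$ is meant to choose between her *low window* $p_{i-1}$ and her *high window* $p_{n+i-1}$. Give the classes the weights
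$$m_i=\omega^7,\qquad m_{\langle c\rangle}=(1-n\omega^7)(p_c-p_{c-1}),$$
which sum to one.

**Interactions.** Let $w_i:[0,1]\to\mathbb R$ be linear between grid points, with
$$w_i(p_{i-1})=\omega^2\Big(a_i+\sum_{j>i}a_{ij}\Big),\qquad w_i(p_{n+i-1})=0,$$
and $w_i=1$ at every other grid point. Define an $N\times N$ matrix $A$ by $A_{ii}=0$ and
$$A_{ij}=\begin{cases}\omega^{-5}a_{ij}&j<i,\\-\omega^{-5}a_{ij}&j>i,\end{cases}\qquad 
A_{i\langle c\rangle}=\frac{w_i(p_{c-1})-w_i(p_c)}{m_{\langle c\rangle}},\qquad A_{\langle c\rangle\theta}=c\,\omega^8\ \text{ for all }\theta .$$
Every entry is at most $\omega^{-5}$ in absolute value.

**Probabilities and stakes.** For $\theta\ge2$, let $d_\theta=\theta^2/\omega$ and $\pi_\theta=m_\theta/d_\theta$. Let $\pi_1=1-\sum_{\theta\ge2}\pi_\theta$ and $d_1=m_1/\pi_1$. Then $\pi_1\ge1-\omega$, and every $\pi_\theta$ is at least $\omega^{10}$. The stakes are
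$$\alpha_{\theta\theta'}=d_{\theta'}(1+\delta A_{\theta\theta'}).$$

**Values.** Set
$$v^\theta_k=\alpha_{\theta1}/\theta\quad(L<k\le L+\theta),\qquad v^\theta_{L+2-j}=\alpha_{\theta j}-\alpha_{\theta,j-1}\quad(2\le j\le N).$$
Set $v^\theta_k=v^\theta_{L+2-N}$ for $k\le k^*$, and $v_k^\theta=0$ for $k>L+\theta$. Then (1) holds.

The sequence $0,d_1,\dots,d_N$ has second differences of at least one, and $|\alpha_{\theta\theta'}-d_{\theta'}|\le\omega^9$. Hence $v^\theta$ is weakly decreasing. All positive values and all stakes lie in $[\omega^8/2,\,2\omega^{-3}]$.

### 4.2 Bidding in any equilibrium

Throughout this subsection, fix an $\omega^{70}$-equilibrium under $P$. It need not be symmetric, and its bids need not be flat. Define
$$F^\ell_\theta(t)=\Pr(t^\ell>t\mid\text{class }\theta),\qquad T^\ell(t)=\sum_\theta m_\theta F^\ell_\theta(t).$$
In the all-pay contest with stakes $\alpha$, the cost of level $t$ to class $\theta$ of bidder 1 is
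$$C_\theta(t)=t+\sum_{\theta'}\pi_{\theta'}\alpha_{\theta\theta'}F^2_{\theta'}(t)=t+T^2(t)+\delta\sum_{\theta'}A_{\theta\theta'}m_{\theta'}F^2_{\theta'}(t). \tag{3}$$
Each statement below also holds with the bidders exchanged.

**Lemma 1 (Reduction to a contest).** *For each class $\theta$,*
$$\mathbb E[C_\theta(t^1)-\inf C_\theta\mid\theta]=O(\omega^{48}).$$
*Conditional on any pair of classes, $\Pr(t^1=t^2)=O(\omega^{41})$. Revenue equals $\mathbb Et^1+\mathbb Et^2+O(\omega^{69})$.*

Apart from the small last term in (3), all classes face the same cost. As in a complete-information all-pay auction, competition then spreads the total weight uniformly over $[0,1]$.

**Lemma 2 (Aggregate bids).** *Uniformly in $t\ge0$, $T^1(t)=(1-t)^++O(\omega^6)$.*

The last term in (3) decides which class bids where. Markers with higher indices have slightly higher stakes, so they sort themselves in order. Let $U_c(t)$ be the probability that a uniform draw from $[p_{c-1},p_c]$ exceeds $t$.

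**Lemma 3 (Markers).** *Uniformly in $t\ge0$, $F^1_{\langle c\rangle}(t)=U_c(t)+O(\omega^5)$.*

With the rival's markers in place, player $i$'s stakes against them add up to the penalty $w_i$, which confines her to her two windows. Exactly one window of each other player lies between those two. Her comparison of the windows therefore depends on every other player's action, with the coefficients of $g_i$.

**Lemma 4 (Players).** *For all $i$, $r_i(x^1_i,x^2)=O(n\omega)$. Revenue equals $x_1^1+x_1^2+O(\omega)$.*

### 4.3 Perturbed priors and exact equilibria

Two further lemmas pass from $P$ to its perturbations, and from approximate to exact equilibria.

**Lemma 5 (Perturbations).** *For every $\varepsilon$-equilibrium under a $\zeta$-perturbation of $P$, there is an $\omega^{70}$-equilibrium under $P$ with the same $x^1$ and $x^2$, and with revenue that differs by $O(\omega^{77})$.*

**Lemma 6 (Limits).** *For each $h$, let $\mu_h$ be the joint law of a bidder's values and bids in a symmetric $\varepsilon_h$-equilibrium under some prior on $V$. Suppose that $\varepsilon_h\to0$, that $\mu_h\to\mu$ weakly, and that values have a density under $\mu$. Then $\mu$ is the law of a symmetric equilibrium.*

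Lemmas 4 and 5 give part (a) of Theorem 1. For part (b), we deform $g$ into a game in which $s$ is dominant and follow a connected set of equilibria back to $g$. Part (a) prevents this set from drifting away from $s$.

## 5 Multiplicity, revenue and computation

Applying Theorem 1 to coordination games gives multiplicity under standard regularity conditions.

**Corollary 1 (Indeterminacy).** *For every $R$ there are a number of units $K$ and a smooth, strictly positive density on $\{1\ge v_1\ge\dots\ge v_K\ge0\}$ with the following properties.*

- *The auction has at least $R$ symmetric equilibria, each in pure and monotone strategies.*
- *One of these equilibria raises more than $R$ times the revenue of another.*

*The same holds for every positive density close enough to this one in total variation.*

For the next result, the input is a finite prior with rational values in $[0,1]$, listed explicitly, together with $1/\varepsilon$ in unary. The output is a pair of finitely supported strategies. Deviations range over all real bids.

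**Corollary 2 (Computing an equilibrium).** *Finding an $\varepsilon$-equilibrium of a symmetric two-bidder pay-as-bid auction with independent private values is PPAD-complete.*

Unless every problem in PPAD can be solved in polynomial time, no general method reaches an $\varepsilon$-equilibrium in time polynomial in the size of the auction and $1/\varepsilon$. This applies to learning dynamics as well as to numerical solvers.

A seller might settle for bounds on revenue across all equilibria. These are also hard to obtain.

**Corollary 3 (Bounding revenue).** *Fix any constant $R$. For priors given as finite mixtures of uniform distributions on boxes, it is NP-hard to approximate the supremum of equilibrium revenue within a factor $R$. The same is true of the infimum.*

## 6 Conclusion

With multi-dimensional private values, pay-as-bid equilibrium can be neither unique nor tractable, even with two symmetric bidders. The intractability that motivates Kasberger and Woodward (2023) is thus a property of the auction itself. The uniqueness of their minimax-loss bid has no general Bayesian counterpart, so an argument for pay-as-bid pricing based on predictable revenue needs restrictions on values or a different model of behavior.

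These are worst-case results. Our auctions have many units and little excess demand, and their revenue is a small share of total value. We do not determine whether equilibrium is unique with very few units, or under strong competition.

## Appendix A: Calculations for the example

**Proof of Proposition 1.** Fix either order. Split $[0,1]$ into four blocks in that order, giving block $\theta$ length $\pi_\theta$. Let $\theta(u)$ be the class whose block contains $u$. A bidder draws a rank $u$ uniformly from her block and bids $\beta(u)$ on every demanded unit, where $\beta$ is an increasing function defined below.

If class $\theta$ bids $\beta(u)$, her expected quantity is
$$W_\theta(u)=1000+\theta-\int_u^1(\theta+\theta(z)-1)\,dz\ \ge\ 997 .$$
Note that $W_\theta(u)-W_{\theta'}(u)=(\theta-\theta')u$.

Let $\beta$ be the continuous function with $\beta(0)=0$ and $(\beta W_\theta)'=\alpha_{\theta\theta}$ on block $\theta$. On that block,
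$$\beta'=\frac{\alpha_{\theta\theta}-(2\theta-1)\beta}{W_\theta}.$$
Since $\sum_\theta\pi_\theta\alpha_{\theta\theta}=27$ and $10\le\alpha_{\theta\theta}\le270$, we have $0\le\beta<0.03$ and $0<\beta'<0.28$.

Bids above $\beta(1)$ win nothing more, and positive bids on undemanded units cannot help. A zero bid on a demanded unit is no better than the limit of small positive bids. So it suffices to check deviations with bids in $(0,\beta(1)]$ on the demanded units.

*Flat deviations.* Up to a constant, the payoff of class $\theta$ from $\beta(u)$ is $-\int_u^1\alpha_{\theta,\theta(z)}\,dz-\beta(u)W_\theta(u)$. On block $\theta'$ its derivative is
$$(\alpha_{\theta\theta'}-\alpha_{\theta'\theta'})-(\theta-\theta')(u\beta)'.$$
This vanishes on her own block. The second term is less than $3(0.03+0.28)<1$ in absolute value, and its integral over any interval is at most $0.09$ in absolute value.

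On blocks adjacent to her own, the first term has absolute value at least one, and its sign favors returning to her block. Beyond those blocks, the first term accumulates to a loss of at least $0.675$, by (2) and the sums that follow it. Hence no flat deviation is profitable.

*Other deviations.* Suppose that her last $j\le7$ demanded units carry a common bid, and raise that bid. Her payment on units already won rises at rate at most $7$. Every rival contests her last demanded unit, and her chance of winning it rises at rate at least $1/0.28$. This is worth at least $(9/4-0.03)/0.28>7$.

She therefore gains by raising her lowest bids until the bid is flat from unit 998 onward. Units 1–997 meet only zero bids, so she also gains by lowering those bids to the same price. Thus every deviation is weakly worse than a flat one.

*Revenue.* The expected payment at rank $u$ is $\beta(u)W_{\theta(u)}(u)$. It rises linearly by $6.75$ across each block. Its jumps between blocks total at most $5\times0.03$ in absolute value. Without the jumps, twice its mean is
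$$13.5\cdot\frac{27(0.5)+9(1.5)+3(2.5)+3.5}{40}=12.825$$
in the first order, and
$$13.5\cdot\frac{3(0.5)+1.5+27(2.5)+9(3.5)}{40}=34.425$$
in the second. The jumps change these numbers by less than $0.3$. ∎

## Appendix B: Omitted proofs

### B.1 Bidding in any equilibrium

**Proof of Lemma 1.** Let $\nu=N/L\le\omega^{69}$. A bidder's *cost* is her payment plus the value of the demanded units she misses. Maximizing payoff is the same as minimizing cost.

The rival bids zero beyond unit $L+N$, so any positive bid wins each of the first $k^*$ units. A bidder with level $t$ therefore pays at least $(1-\nu)t$.

By the *flat bid at $t$* we mean a bid slightly above $t/L$ on every demanded unit, with the excess tending to zero. It pays at most $(1+\nu)t$. Demanded units meet only rival units after $k^*$, on which the rival bids at most $t^2/L$. So the flat bid wins every demanded unit if $t\ge t^2$, and otherwise misses value at most $\alpha_{\theta\theta'}$. Its expected cost is at most $C_\theta(t)+\nu t$.

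We have $C_\theta(t)\ge t$ and $C_\theta(0)\le1+\omega^{12}\le2$, so the infimum of $C_\theta$ is approached on $[0,2]$. Bidder 1's equilibrium cost thus satisfies
$$\mathbb E[\text{cost}]\le\mathbb E[\inf C_\theta]+O(\omega^{69}). \tag{4}$$
In particular $\mathbb Et^1=O(1)$.

Let $\mathcal E^1$ be the event that $t^1\ge t^2$ but bidder 1 misses a demanded unit. Define $\mathcal E^2$ symmetrically. Suppose that bidder 1 replaces each bid by the flat bid at its own level. She keeps every demanded unit she was winning, and on $\mathcal E^1$ she gains value at least $\omega^8/2$. Her payment rises by at most $2\nu t^1$. Since she gains at most $\omega^{70}$, we get $\Pr(\mathcal E^1)=O(\omega^{61})$.

The same deviation shows that her expected payment is at most $(1+\nu)\mathbb Et^1+\omega^{70}$. With the lower bound above, this proves the revenue claim.

Total demand exceeds supply, so $t^1=t^2$ implies $\mathcal E^1\cup\mathcal E^2$. Dividing by $\pi_\theta\pi_{\theta'}\ge\omega^{20}$ proves the claim about ties.

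Finally, suppose that $t^2>t^1$ and $\mathcal E^2$ fails. Then bidder 2 wins all her demanded units, so bidder 1 misses value at least $\alpha_{\theta\theta'}$. Therefore
$$\mathbb E[\text{cost}]\ge\mathbb E[C_\theta(t^1)]-\nu\,\mathbb Et^1-2\omega^{-3}\Pr(\mathcal E^2).$$
With (4), this gives $\mathbb E[C_\theta(t^1)-\inf C_\theta]=O(\omega^{58})$. The integrand is nonnegative and $\pi_\theta\ge\omega^{10}$, so the conditional bound follows. ∎

**Proof of Lemma 2.** Let $u_1=\inf_t\{t+T^2(t)\}\in[0,1]$, and define $u_2$ symmetrically. Let $\tau_1,\tau_2$ be independent random variables with survival functions $T^1,T^2$.

The last term in (3) is at most $\omega^{12}$ in absolute value. Averaging Lemma 1 over classes with the weights $m_\theta$ gives
$$\mathbb E\tau_1+\Pr(\tau_2>\tau_1)\le u_1+O(\omega^{12}).$$
Add the symmetric inequality and use the bound on ties:
$$\mathbb E\tau_1+\mathbb E\tau_2+1\le u_1+u_2+O(\omega^{12}).$$

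By definition $T^1(t)\ge(u_2-t)^+$. So $\mathbb E\tau_1=u_2^2/2+I_1$, where
$$I_1=\int_0^\infty\big[T^1(t)-(u_2-t)^+\big]\,dt\ge0 .$$
Defining $I_2$ symmetrically and substituting, we obtain
$$\tfrac12(1-u_1)^2+\tfrac12(1-u_2)^2+I_1+I_2=O(\omega^{12}).$$
Thus $u_2=1-O(\omega^6)$, which gives the lower bound on $T^1$.

For the upper bound, suppose that $T^1(t)=(1-t)^++\Delta$ with $\Delta>0$. Then $t\ge\Delta$, because $T^1\le1$. For $z\in[t-\Delta,t]$, monotonicity gives $T^1(z)-(u_2-z)^+\ge\Delta-(t-z)$. Hence $\Delta^2/2\le I_1=O(\omega^{12})$. ∎

**Proof of Lemma 3.** By (3), $C_{\langle c\rangle}(t)=t+(1+c\,\omega^{25})T^2(t)$. Take $c<c'$, and let $t,t'$ be independent levels of bidder 1's markers $\langle c\rangle,\langle c'\rangle$. The sum of their excess costs over the respective infima is nonnegative. It is also at least
$$C_{\langle c\rangle}(t)-C_{\langle c\rangle}(t')+C_{\langle c'\rangle}(t')-C_{\langle c'\rangle}(t)=\omega^{25}(c'-c)\big(T^2(t')-T^2(t)\big).$$
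By Lemma 1,
$$\mathbb E\big(T^2(t')-T^2(t)\big)^+=O(\omega^{23}). \tag{5}$$

Fix $z\in[0,1]$ and $q\in\{0,\dots,2n-1\}$. Let
$$H=\sum_{c>q}m_{\langle c\rangle}\big(1-F^1_{\langle c\rangle}(z)\big),\qquad H'=\sum_{c\le q}m_{\langle c\rangle}F^1_{\langle c\rangle}(z).$$
Suppose that both are at least $\Delta=C_1\omega^6$, where $C_1$ is a large absolute constant. By Lemma 2, the total weight on levels in $(z-\Delta/4,z]$ is at most $\Delta/2$. Hence $z\ge\Delta/4$, and the markers with $c>q$ place weight at least $\Delta/2$ on $[0,z-\Delta/4]$. Lemma 2 also gives $T^2(z-\Delta/4)-T^2(z)\ge\Delta/8$.

Sum (5) over the pairs $c\le q<c'$ with weights $m_{\langle c\rangle}m_{\langle c'\rangle}$. The result is $\Delta^3/16=O(\omega^{23})$, which is false for small $\omega$. So $\min\{H,H'\}=O(\omega^6)$.

The players have total weight at most $\omega^6$. Using Lemma 2 once more,
$$\sum_{c>q}m_{\langle c\rangle}F^1_{\langle c\rangle}(z)=1-p_q-H+O(\omega^6)=1-z-H'+O(\omega^6).$$
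The left side therefore equals $\min\{1-p_q,1-z\}+O(\omega^6)$. Subtracting the equations for consecutive values of $q$ gives
$$m_{\langle c\rangle}F^1_{\langle c\rangle}(z)=(p_c-p_{c-1})U_c(z)+O(\omega^6).$$
Since $p_c-p_{c-1}\ge\omega$, the claim follows for $z\le1$. For $z>1$ it follows by monotonicity. ∎

**Proof of Lemma 4.** Write $\lambda(t)=t+T^2(t)$ and $\underline\lambda=\inf\lambda$.

*Step 1: $\lambda$ is nearly minimal close to every grid point.* Fix $p_q$, and take a marker $\langle c\rangle$ whose interval has $p_q$ as an endpoint. Since $C_{\langle c\rangle}=\lambda+O(\delta\omega^7)$, Lemma 1 gives
$$\mathbb E[\lambda(t^1)-\underline\lambda\mid\langle c\rangle]=O(\delta\omega^7).$$
By Lemma 3, this marker's level is within $\omega^4$ of $p_q$ with probability at least $\omega^4/2$. So there is a level $t_q$ with
$$|t_q-p_q|\le\omega^4,\qquad\lambda(t_q)\le\underline\lambda+O(\delta\omega^3).$$
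The slopes of $w_i$ are at most $2/\omega$ in absolute value, so $w_i(t_q\wedge1)=w_i(p_q)+O(\omega^3)$.

*Step 2: the player's problem.* Define
$$\Psi_i(t)=w_i(t\wedge1)+\omega^2\Big[\sum_{j<i}a_{ij}F_j^2(t)-\sum_{j>i}a_{ij}F_j^2(t)\Big].$$
We have the identity
$$\sum_c\big(w_i(p_{c-1})-w_i(p_c)\big)U_c(t)=w_i(t\wedge1)-w_i(1),$$
and at most four terms in this sum are nonzero. By (3) and Lemma 3,
$$C_i(t)=\lambda(t)+\delta\big[\Psi_i(t)-w_i(1)+O(\omega^5)\big].$$
Lemma 1, Step 1 and $\lambda\ge\underline\lambda$ now imply that, for every $q$,
$$\mathbb E[\Psi_i(t^1)\mid i]\le\Psi_i(t_q)+O(\omega^3). \tag{6}$$

*Step 3: players bid near their windows.* Call $t$ *near* $p_q$ if $|t\wedge1-p_q|<\omega/2$. These neighborhoods are disjoint.

Since $|\Psi_i(t)-w_i(t\wedge1)|\le\omega^2$, applying (6) at the high window gives $\mathbb E[w_i(t^1\wedge1)\mid i]\le O(\omega^2)$. Now $w_i\ge-\omega^2$ everywhere, and $w_i(t\wedge1)\ge\omega/3$ unless $t$ is near a window of $i$. So player $i$ of either bidder is near one of her windows with probability $1-O(\omega)$.

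Let $y_i^\ell=F_i^\ell(1/2)$. The low windows are within $n\omega$ of $0$, and the high windows are within $n\omega$ of $1$. Hence $x_i^\ell=y_i^\ell+O(n\omega)$.

*Step 4: players choose the better window.* By Step 3 and the order of the windows, $F_j^2(t)$ takes the following values, up to $O(\omega)$.

| | $j<i$ | $j>i$ |
|---|---|---|
| $t$ near the low window of $i$ | $y_j^2$ | $1$ |
| $t$ near the high window of $i$ | $0$ | $y_j^2$ |

Put
$$\phi_0=\omega^2\Big(a_i+\sum_{j<i}a_{ij}y_j^2\Big),\qquad\phi_1=-\omega^2\sum_{j>i}a_{ij}y_j^2 ,$$
so that $\phi_0-\phi_1=\omega^2g_i(y^2)$.

Near each window, $w_i$ is minimized at the window itself. Thus $\Psi_i\ge\phi_0-O(\omega^3)$ near the low window, and $\Psi_i\ge\phi_1-O(\omega^3)$ near the high window. Both bounds hold with equality, up to $O(\omega^3)$, at the corresponding points $t_q$. Away from both windows, $\Psi_i\ge\omega/3-\omega^2\ge\max\{\phi_0,\phi_1\}$.

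Inequality (6) therefore gives
$$(1-y_i^1)\phi_0+y_i^1\phi_1-\min\{\phi_0,\phi_1\}=O(\omega^3).$$
The left side equals $\omega^2r_i(y_i^1,y^2)$. So $r_i(y_i^1,y^2)=O(\omega)$, and $r_i(x_i^1,x^2)=O(n\omega)$.

*Step 5: revenue.* We have $C_\theta(t)\ge t$ and $\inf C_\theta\le1+\omega^{12}$. Lemma 1 then gives $\mathbb E[(t^\ell-1)^+\mid\theta]=O(\omega^{12})$ for every class. Since $\pi_1\ge1-\omega$, it follows that $\mathbb Et^\ell=x_1^\ell+O(\omega)$. The revenue claim follows from Lemma 1. ∎

### B.2 Perturbed priors and exact equilibria

**Proof of Lemma 5.** Under $P$, let a bidder of class $\theta$ draw $v$ from $P_\theta$, draw a bid $b$ as type $(\theta,v)$ would, and submit $b\wedge v^\theta$. Since $Lv^\theta_{k^*}\ge1$, the vectors $x^1$ and $x^2$ are unchanged.

With probability at least $1-2\zeta$, both draws lie within $\zeta$ of their class vectors. In that case no unit bid falls by more than $\zeta$. A unit bid that is unchanged still wins whenever it did before, and its margin changes by at most $\zeta$. A unit bid that is lowered earned at most $\zeta$ before and earns zero now. So each bidder's expected payoff falls by at most $O(K\bar v\zeta)$.

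Conversely, take any deviation under $P$ that does not overbid. It can be imitated under the perturbation by adding $2\zeta$ to every unit bid. With probability at least $1-2\zeta$, the imitation wins all the same units, and each margin falls by at most $3\zeta$.

The gain from deviating under $P$ is thus at most $\varepsilon+O(K\bar v\zeta)$. Since $K\bar v\zeta=O(\omega^{77})$, this is at most $\omega^{70}$. Revenue is the expected sum of the $K$ highest bids, so it changes by $O(K\bar v\zeta)$. ∎

**Proof of Lemma 6.** The argument is in the spirit of Reny (1999) and Jackson and Swinkels (2005). Note that $b\le v$ almost surely under $\mu$. Let $\Pi_h$ be a bidder's payoff in the $h$th profile. Define
$$\bar G_k(p)=\mu(b_{K+1-k}\le p),\qquad\varphi(v)=\sup_b\sum_k(v_k-b_k)^+\bar G_k(b_k).$$
The function $\varphi$ is Lipschitz, and it bounds the payoff from any bid against $\mu$.

Fix $\rho>0$. For large $h$, weak convergence gives $\mu_h(b_{K+1-k}<p+\rho)\ge\bar G_k(p)-\rho$ for all $k$ and $p$. By adding $\rho$ to a nearly optimal bid and truncating at her values, type $v$ can earn at least $\varphi(v)-O(K(1+\bar v)\rho)$ against $\mu_h$. Hence
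$$\liminf_h\Pi_h\ge\mathbb E_\mu\varphi(v).$$

Now draw $(v,b)$ and $(v',b')$ independently from $\mu$, and write $k'=K+1-k$. Let $\bar\Pi\le\mathbb E_\mu\varphi(v)$ be the payoff a bidder would earn if she won every tie.

Exactly one of the bids $b_k$ and $b'_{k'}$ wins. The winner's margin is bounded above by the upper semicontinuous function that awards ties to the larger margin. Summing over $k$ gives
$$\limsup_h2\Pi_h\le2\bar\Pi-\sum_k\mathbb E\Big[\mathbf 1\{b_k=b'_{k'}\}\min\{v_k-b_k,\ v'_{k'}-b'_{k'}\}\Big].$$
Comparing the two bounds shows that $\bar\Pi=\mathbb E_\mu\varphi(v)$ and that the last sum is zero.

Almost surely, independent bids tie only at common atoms. These form a countable set, which the values avoid almost surely. Both margins are therefore positive at almost every tie, so ties have probability zero. The payoff under $\mu$ is then $\bar\Pi=\mathbb E_\mu\varphi(v)$, and no deviation earns more. ∎

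**Proof of Theorem 1.** The construction takes polynomial time. By Lemmas 4 and 5, for $C_0$ large, the regrets and the revenue error in part (a) are at most $\gamma^2/10$. This proves (a). The lemmas also hold for games with real coefficients.

For (b), we use Browder's (1960) theorem. It states that if $X$ is a nonempty compact convex subset of Euclidean space and $f:[0,1]\times X\to X$ is continuous, then the set $\{(\tau,z):f(\tau,z)=z\}$ has a connected subset meeting both $\{0\}\times X$ and $\{1\}\times X$.

*A path of auctions.* For $\tau\in[0,1]$, define the binary game
$$g_i^\tau(x)=(1-\tau)g_i(x)+\tau(2s_i-1).$$
The profile $s$ is $\gamma$-strict in each of these games. The construction applied to $g^\tau$ has the same $L$ and $\pi$ for all $\tau$, and its class vectors $v^\theta(\tau)$ are affine in $\tau$.

For each integer $h$, replace $P_\theta$ by a finitely supported $P_\theta^h$ that still puts probability at least $1-\zeta$ within $\zeta$ of $v^\theta(0)$. Choose these so that $P_\theta^h\to P_\theta$ weakly. At parameter $\tau$, give type $(\theta,v)$ the values
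$$v(\tau)=(1-\tau)v+\tau v^\theta(1)\in V .$$
Since $v(\tau)-v^\theta(\tau)=(1-\tau)(v-v^\theta(0))$, this is a $\zeta$-perturbation of the prior constructed for $g^\tau$.

*A finite game.* Let each type choose $b\in V$ with coordinates that are multiples of $1/h$. Her submitted bid is $(b+\xi\mathbf 1)\wedge v(\tau)$, where $\xi$ is an independent uniform draw from $[0,1/h]$. A unit bid that is truncated earns zero, and one that is not truncated ties with probability zero. So payoffs are continuous in $\tau$.

Rounding a deviation up to the grid loses at most $2/h$ per unit. An equilibrium of this finite game is therefore a $(2K/h)$-equilibrium of the auction. Take $h\ge2K/\varepsilon$.

Apply Nash's map, type by type, to symmetric profiles of the finite game. The map is jointly continuous in $\tau$ and the profile, and its fixed points are the symmetric equilibria. Browder's theorem gives a connected set of such equilibria that runs from $\tau=1$ to $\tau=0$. On this set $x=x^1=x^2$ varies continuously, and all regrets in $g^\tau$ are at most $\gamma^2/10$.

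*The set stays near $s$.* At $\tau=1$, player $i$'s regret is $|x_i-s_i|$, so $\|x-s\|\le\gamma^2/10$. At any $\tau$, suppose that $\|x-s\|\le\gamma/2$. Then $(2s_i-1)g_i^\tau(x)\ge\gamma/2$, so player $i$'s regret is at least $|x_i-s_i|\gamma/2$. This forces $\|x-s\|\le\gamma/5$.

Thus $\|x-s\|$ never lies in $(\gamma/5,\gamma/2]$. By connectedness, there is an equilibrium of the finite game at $\tau=0$ with $\|x-s\|\le\gamma/5$.

Finally, let $h\to\infty$ along a subsequence on which the laws of class, values and bids converge weakly. By Lemma 6 the limit is an exact symmetric equilibrium. The vector $x$ is continuous under this convergence, so the limit satisfies $\|x-s\|\le\gamma/5$. ∎

### B.3 Multiplicity, revenue and computation

**Proof of Corollary 1.** Assume $R\ge2$. Take $J$ pairs of players, where $2^J\ge R$. Let $g_i(x)=(2x_j-1)/3$, where $j$ is the partner of $i$. There are $2^J$ equilibria that are $1/3$-strict.

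Apply Theorem 1 with $\gamma=1/(6R)$, and choose a $(\zeta/2)$-perturbation with a smooth positive density. Part (b) gives $2^J$ distinct symmetric equilibria. By part (a), those with $s_1=0$ raise at most $3\gamma$, and those with $s_1=1$ raise at least $2-3\gamma$. A maximal coupling shows that every density within total variation $\zeta\min_\theta\pi_\theta/2$ of this one is a $\zeta$-perturbation, so the same conclusions hold for it.

It remains to show that the equilibria are pure and monotone. Under a positive density, and without overbidding, $G_k(p)>0$ for every $p>0$. The function $\sup_b\Pi(v,b)$ is convex in $v$, hence differentiable almost everywhere. At a point of differentiability, all optimal bids have the same vector of winning probabilities, namely the gradient.

If $b$ and $b'$ are both optimal there, then $b\wedge b'$ has these same winning probabilities. It is strictly cheaper than one of them unless $b=b'$. So the optimal bid is unique almost everywhere.

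Now let $v\le v'$ have unique optimal bids $b$ and $b'$. Since $\Pi$ is separable across units and each $G_k$ is nondecreasing,
$$\Pi(v',b\vee b')-\Pi(v',b')\ \ge\ \Pi(v,b)-\Pi(v,b\wedge b')\ \ge\ 0 .$$
Thus $b\vee b'=b'$, that is, $b\le b'$. Dividing all values by $\bar v$ completes the proof. ∎

**Proof of Corollary 2.** *Hardness.* Rubinstein (2018, Theorem 1) shows that, for some constant precision, finding an approximate Nash equilibrium is PPAD-complete for bipartite polymatrix games of degree three with two actions per player. After division by a constant, such a game is a binary game, and the precision becomes a constant $\gamma$.

Apply Theorem 1 and divide all values by $\bar v$. From an $(\varepsilon/\bar v)$-equilibrium of the rescaled auction, compute $x^1$ and $x^2$. Let the players on one side of the bipartition use $x^1$, and let those on the other side use $x^2$. By part (a), this is a $\gamma$-equilibrium of the game.

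*Membership.* Restrict bids to a grid of mesh at most $\varepsilon/(2K)$. Given any deviation, replace each $b_k$ by the smaller of the next grid point strictly above $b_k$ and the largest grid point not exceeding $v_k$. This keeps the bid decreasing and loses at most one mesh per unit. So it suffices to find an $(\varepsilon/2)$-equilibrium on the grid.

Describe each type's strategy by the numbers $\Pr(b_k\ge p)$, for all units $k$ and grid points $p$. These range over a polytope of polynomial size. Its constraints are that the numbers decrease weakly in $k$ and $p$, equal one at $p=0$, and vanish for $p>v_k$. Every point of the polytope is realized by a lottery over polynomially many bids, obtained by thresholding at a uniform random number. Payoffs are bilinear in the two bidders' points.

Consider the map that adds each bidder's payoff gradient to her point and projects back onto her polytope. It is computable in polynomial time and has a polynomial Lipschitz constant. Its approximate fixed points are approximate equilibria, with a polynomial loss in precision. Finding an approximate fixed point of such a map is in PPAD (Etessami and Yannakakis, 2010). ∎

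**Proof of Corollary 3.** Take a 3-CNF formula with $J$ clauses. Form a binary game with the following advantages, each divided by $4J$.

- Each variable has two players $z$ and $z'$, with advantages $x_{z'}-\frac12$ and $x_z-\frac12$.
- Its positive literal has a player with advantage $x_z-\frac23$, and its negative literal has a player with advantage $\frac13-x_z$.
- Each clause has a player whose advantage is the sum of $x$ over its literals, minus $\frac12$.
- Player 1's advantage is the sum of $x$ over the clauses, minus $J-\frac12$.

Apply Theorem 1 with $\gamma=1/(300JR^2)$, where $R\ge1$. Let $P_\theta$ be uniform on the box
$$\prod_k\Big[v_k^\theta+\frac{(K-k)\zeta}{K},\ v_k^\theta+\frac{(K-k+1)\zeta}{K}\Big]\subset V .$$
Each truth assignment gives a $\gamma$-strict equilibrium of the game, in which $s_1=1$ exactly when the assignment satisfies the formula. So the auction always has an equilibrium. If the formula is satisfiable, some equilibrium raises at least $2-3\gamma\ge1$.

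Suppose instead that the formula is unsatisfiable, and take any equilibrium of the auction. Set each variable to true when $x_z^2>\frac12$. Some clause is then false. We apply part (a) three times.

1. Each literal of that clause has advantage at most $-1/(24J)$ against $x^2$. Its coordinate in $x^1$ is therefore at most $24J\gamma\le\frac1{12}$.
2. The clause player then has advantage at most $-1/(16J)$ against $x^1$. Her coordinate in $x^2$ is at most $16J\gamma\le\frac14$.
3. Player 1 then has advantage at most $-1/(16J)$ against $x^2$, so $x_1^1\le16J\gamma$.

Symmetrically, $x_1^2\le16J\gamma$. Revenue is thus at most $33J\gamma<1/R^2$. An approximation of the supremum within a factor $R$ would decide satisfiability.

For the infimum, reverse the sign of player 1's advantage. A satisfiable formula then gives an equilibrium with revenue at most $3\gamma<1/R^2$. For an unsatisfiable formula, the same three steps give $x_1^1,x_1^2\ge1-16J\gamma$, so every equilibrium raises at least $2-33J\gamma\ge1$. ∎
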